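\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\bse}{\boldsymbol{e}}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\lcm}{{\rm lcm}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Fr}{{\rm Fr}}

\begin{document}
\title{A simple proof of the Hofer--Niederreiter theorem on $(t,s)$-sequences with finite-row generating matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hofer and Niederreiter constructed digital $(u,\bse,s)$-sequences with finite-row generating matrices from any global function field
with a rational place, and deduced that finite rows are compatible with a quality parameter $t=O(s)$. We give a simpler proof, with
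the same parameters and the same row lengths. A pigeonhole argument on pole orders replaces the Riemann--Roch Theorem and the
Weierstrass Gap Theorem. The required function fields with many rational places are obtained directly: their genus is bounded by
writing down a normal basis, without class field theory and without the Hurwitz genus formula. This yields $t\le 5s$ for every prime
power base and every dimension $s$.
\end{abstract}

\section{Introduction and basic definitions} \label{sec1}

Quasi-Monte Carlo integration calls for sequences in $[0,1]^s$ whose initial segments are very evenly spread. The $(t,s)$-sequences
of Niederreiter~\cite{N87} are a standard source. Their first $N$ terms have star discrepancy $O(N^{-1}(\log N)^s)$, and the usual
bounds contain a factor exponential in $t$, so one wants $t$ to be small (see~\cite{DP10}).

We recall the definition in the refined form due to Tezuka~\cite{T13}, as revised in~\cite{HN}. Throughout, $q$ is a power of a prime
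$p$. Let $u\in\NN_0$ and $\bse=(e_1,\ldots,e_s)\in\NN^s$, and let $[\bsx]_m$ be the point obtained from $\bsx$ by keeping the first
$m$ digits of the given base $q$ expansion of each coordinate. A sequence $\bsx_0,\bsx_1,\ldots$ in $[0,1]^s$ is a
\emph{$(u,\bse,s)$-sequence in base $q$} if, whenever $k\ge0$, $m>u$, and $d_1,\ldots,d_s\ge0$ are integers with $e_i\mid d_i$ and
$d:=d_1+\cdots+d_s\le m-u$, each interval
\begin{equation}\label{box}
\prod_{i=1}^s[a_iq^{-d_i},(a_i+1)q^{-d_i}),\qquad a_i\in\{0,\ldots,q^{d_i}-1\},
\end{equation}
contains $[\bsx_n]_m$ for exactly $q^{m-d}$ indices $n$ with $kq^m\le n<(k+1)q^m$. A \emph{$(t,s)$-sequence} is the case $u=t$,
$\bse=(1,\ldots,1)$.

The \emph{digital method}~\cite{N87} starts from \emph{generating matrices} $C^{(i)}=(c^{(i)}_{j,r})_{j\ge1,r\ge0}$ over $\FF_q$,
$1\le i\le s$. If $n=\sum_r z_rq^r$ with digits $z_r\in Z_q=\{0,\ldots,q-1\}$, then the $j$th digit of the $i$th coordinate of
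$\bsx_n$ is
\[
\lambda_{i,j}\Big(\sum_{r\ge0}c^{(i)}_{j,r}\psi_r(z_r)\Big).
\]
Here $\psi_r:Z_q\to\FF_q$ and $\lambda_{i,j}:\FF_q\to Z_q$ are fixed bijections, with $\psi_r(0)=0$ for all large $r$. A row
$(c_0,c_1,\ldots)$ has \emph{length at most $l$} if $c_r=0$ for all $r\ge l$. The matrices are \emph{finite-row} if every row has
finite length.

Let $F$ be a global function field of genus $g$ with full constant field $\FF_q$, and let $P_\infty,P_1,\ldots,P_s$ be distinct places
of $F$ of degrees $1,e_1,\ldots,e_s$. From these data Hofer and Niederreiter~\cite{HN} constructed generating matrices and proved the
following.
\begin{enumerate}
\item[(a)] The matrices generate a $(g,\bse,s)$-sequence, which is a $(t,s)$-sequence with $t=g+\sum_{i=1}^s(e_i-1)$.
\item[(b)] Row $d$ of $C^{(i)}$ has length at most $g+sv\lfloor(d-1)/v\rfloor+iv$, where $v=\lcm(e_1,\ldots,e_s)$.
\item[(c)] Consequently, for every $q$ and $s$ there is a $(t,s)$-sequence in base $q$ with finite-row generating matrices and
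$t=O(s)$.
\end{enumerate}
The order in (c) is optimal: in a fixed base, the least $t$ for which any $(t,s)$-sequence exists grows at least linearly in $s$
\cite[Theorem~8]{NX96b}.

The proof in~\cite{HN} has two substantial inputs. Parts (a) and (b) use the Riemann--Roch Theorem. Part (c) quotes from~\cite{NX96}
the existence of function fields with $s+1$ rational places and genus $O(s)$. The Halton-type sequences of Niederreiter and
Yeo~\cite{NY} rest on the same two inputs. So does the alternative of starting from a Niederreiter--Xing sequence~\cite{NX96,XN} and
making its rows finite by scrambling, as in the work of Hofer and Larcher~\cite{HL} and Hofer and Pirsic~\cite{HP}.

Here we prove (a), (b), and (c) without quoting either input. Apart from the basic facts on places and local expansions, we take
only two statements from the theory of function fields, both of which precede Weil differentials and duality in~\cite{Sti}. For a
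divisor $A$ of $F$, let $\ell(A)$ be the dimension of $\cL(A)=\{f\in F^*:{\rm div}(f)+A\ge0\}\cup\{0\}$ over the constant field.
\begin{enumerate}
\item[(F1)] (Riemann's theorem \cite[Theorem 1.4.17]{Sti}.) If $\deg(A)$ is sufficiently large, then $\ell(A)=\deg(A)+1-g$.
\item[(F2)] (\cite[Theorem 1.4.11]{Sti}.) The pole divisor of a nonconstant $x\in F$ has degree $[F:\FF_q(x)]$.
\end{enumerate}
No explicit threshold is needed in (F1), so this statement serves only as the definition of the genus.

Section~\ref{sec2} reduces (a) to a rank condition. Section~\ref{sec3} contains a pigeonhole lemma and the proof of (a), and
Section~\ref{sec4} derives (b) from the same lemma. A reader willing to quote~\cite{NX96} for (c) can stop there. In
Section~\ref{sec5} we prove (c) directly, with $t\le5s$. The origins of the ideas used are recorded in remarks after the proofs.

\section{A rank condition for $(u,\bse,s)$-sequences} \label{sec2}

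The material in this section is standard (compare \cite[Section~4.4]{DP10} and \cite[Section~2]{HN}).

\begin{defi}
Given $d_1,\ldots,d_s\in\NN_0$ with sum $d$, let $M(d_1,\ldots,d_s;m)$ be the $d\times m$ matrix consisting of the first $d_i$ rows of
each $C^{(i)}$, cut off after $m$ columns. The generating matrices satisfy the \emph{$(u,\bse)$-rank condition} if this matrix has
rank $d$ whenever $e_i\mid d_i$ for all $i$ and $m\ge d+u$.
\end{defi}

It suffices to check this for $m=d+u$.

\begin{prop} \label{prop1}
Matrices satisfying the $(u,\bse)$-rank condition generate a $(u,\bse,s)$-sequence in base $q$, which is also a $(t,s)$-sequence with
$t=u+\sum_{i=1}^s(e_i-1)$.
\end{prop}

\begin{proof}
For $kq^m\le n<(k+1)q^m$, the digits $z_r$ with $r\ge m$ are fixed and $(\psi_r(z_r))_{0\le r<m}$ runs through $\FF_q^m$. Membership
of $[\bsx_n]_m$ in~\eqref{box} prescribes the first $d_i$ digits of the $i$th coordinate for each $i$. This is an inhomogeneous linear
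system with matrix $M(d_1,\ldots,d_s;m)$ of rank $d$, so it has $q^{m-d}$ solutions.

Rounding arbitrary $d_i$ up to multiples of $e_i$ adds at most $t-u$ rows, and a subset of an independent set of rows is independent.
Hence the $(t,(1,\ldots,1))$-rank condition holds as well, and the second claim follows from the first.
\end{proof}

\section{Pole orders and $(u,\bse,s)$-sequences} \label{sec3}

Let $F$, $g$, and $P_\infty,P_1,\ldots,P_s$ be as in Section~\ref{sec1}, and write $\nu_P$ for the normalized valuation at a place
$P$. For a divisor $D=\sum_{i=1}^sk_iP_i$ with all $k_i\ge0$, put
\[
R(D)=\bigcup_{n\ge0}\cL(nP_\infty-D),\qquad H(D)=\{-\nu_{P_\infty}(f):0\ne f\in R(D)\}\subseteq\NN_0.
\]
Thus $R(0)$ is the ring of functions with no pole outside $P_\infty$, the set $R(D)$ is the ideal of those that vanish on $D$, and
$H(D)$ is the set of \emph{pole orders} occurring in this ideal.

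\begin{lemma} \label{lem1}
The set $H(D)$ omits exactly $g+\deg(D)$ nonnegative integers, and it contains every integer $n\ge2g+\deg(D)$.
\end{lemma}

\begin{proof}
Since $P_\infty$ has degree $1$, the dimension $\ell(nP_\infty-D)$ is the number of elements of $H(D)$ in $\{0,\ldots,n\}$. Taking $n$
large in (F1) gives the first claim. Now let $n\ge2g+\deg(D)$. Among the $n+1$ decompositions $n=a+b$ in $\NN_0$, at most $g$ have
$a\notin H(0)$ and at most $g+\deg(D)$ have $b\notin H(D)$. So one of them has $a\in H(0)$ and $b\in H(D)$. Multiplying the two
corresponding functions gives $n\in H(D)$.
\end{proof}

We now recall the matrices of~\cite{HN}. Let $n_0<n_1<\cdots$ be the elements of $H(0)$. Lemma~\ref{lem1} with $D=0$ shows that
$n_r=r+g$ for $r\ge g$. For each $r\ge0$ choose any $y_r\in R(0)$ of pole order $n_r$. For each $i$ fix a local parameter at $P_i$ and
a basis of $\FF_{q^{e_i}}$ over $\FF_q$. Column $r$ of $C^{(i)}$ lists the coefficients of the local expansion of $y_r$ at $P_i$,
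starting with the constant term, each coefficient being written as $e_i$ coordinates over $\FF_q$. All we use is that this list
depends $\FF_q$-linearly on the function $f\in R(0)$ being expanded, and that
\begin{equation}\label{vanish}
\text{its first $ke_i$ entries vanish}\quad\Longleftrightarrow\quad\nu_{P_i}(f)\ge k.
\end{equation}

\begin{theorem} \label{thm1}
For every choice of the $y_r$, the matrices $C^{(1)},\ldots,C^{(s)}$ satisfy the $(g,\bse)$-rank condition. They therefore generate a
$(g,\bse,s)$-sequence in base $q$, which is a $(t,s)$-sequence with $t=g+\sum_{i=1}^s(e_i-1)$.
\end{theorem}

\begin{proof}
Let $e_i\mid d_i$ for all $i$ and put $D=\sum_i(d_i/e_i)P_i$, of degree $d=\sum_id_i$. Since $H(D)\subseteq H(0)$, Lemma~\ref{lem1}
shows that exactly $d$ indices $r$ satisfy $n_r\notin H(D)$. They are all less than $d+g$, because $n_{d+g}=d+2g$. The pole order of a
nontrivial linear combination of these $y_r$ is one of these $n_r$, so the combination is not in $R(D)$. By~\eqref{vanish}, the
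corresponding $d$ columns of $M(d_1,\ldots,d_s;d+g)$ are linearly independent. Now apply Proposition~\ref{prop1}.
\end{proof}

\begin{remark}
As a statement about ideals of numerical semigroups, the bound in Lemma~\ref{lem1} is known; see Bras-Amor\'os, Lee, and Vico-Oton
\cite[Theorem~3]{BLV}. The idea of counting pole orders instead of applying the Riemann--Roch Theorem comes from the elementary
treatment of algebraic geometry codes by Feng and Rao~\cite{FR} and by H{\o}holdt, van Lint, and Pellikaan~\cite{HLP}.
\end{remark}

\section{Finite-row generating matrices} \label{sec4}

Put $v=\lcm(e_1,\ldots,e_s)$ and $Q_i=(v/e_i)P_i$, so that each $Q_i$ has degree $v$. For $r\ge g$, let $D_r$ be the sum of the first
$\lfloor(r-g)/v\rfloor$ terms of the periodic list
\[
Q_1,\ldots,Q_s,\ Q_1,\ldots,Q_s,\ \ldots.
\]
Then $n_r=r+g\ge2g+\deg(D_r)$, so Lemma~\ref{lem1} allows us to choose $y_r$ in $R(D_r)$. Theorem~\ref{thm1} applies to this choice as
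to any other.

\begin{theorem} \label{thm2}
If $y_r\in R(D_r)$ for all $r\ge g$, then for $1\le i\le s$ and $d\ge1$, row $d$ of $C^{(i)}$ has length at most
$g+sv\lfloor(d-1)/v\rfloor+iv$.
\end{theorem}

\begin{proof}
Let $a=\lfloor(d-1)/v\rfloor$ and $r\ge g+(sa+i)v$. Then $Q_i$ occurs at least $a+1$ times in $D_r$. By~\eqref{vanish}, column $r$ of
$C^{(i)}$ begins with $(a+1)v\ge d$ zeros.
\end{proof}

\begin{remark}
The vanishing conditions imposed in \cite[Section~4]{HN} by $s$ successive divisions with remainder are exactly those given by $D_r$.
Hence Theorems~\ref{thm1} and~\ref{thm2} prove Theorem~1, Corollary~2, and Theorem~2 of~\cite{HN} for the matrices considered there.
\end{remark}

\section{Asymptotically optimal quality parameters} \label{sec5}

It remains to find function fields with many rational places. We construct them over $\FF_{q^2}$ and return to $\FF_q$ at the level of
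matrices. Put $K=\FF_{q^2}(x)$, $\wp(X)=X-X^q$, and
\[
\phi(X)=x^{-1}\wp\big(x\wp(X)\big)=X-(1+x^{q-1})X^q+x^{q-1}X^{q^2}.
\]
The $j$th iterate $\phi^j$ is an $\FF_q$-linear polynomial of degree $q^{2j}$ with derivative $1$. Its roots in an algebraic closure
of $K$ are therefore simple and form an $\FF_q$-vector space $V_j$ of dimension $2j$. Fix $n\ge1$ and put
\[
L=K(V_n),\qquad G={\rm Gal}(L/K).
\]
The group $G$ acts faithfully and $\FF_q$-linearly on $V_n$ and commutes with $\phi$. The next three lemmas control the degree, the
rational places, and the genus.

\begin{lemma} \label{lem2}
$G$ is a $p$-group of order at least $q^n$.
\end{lemma}

\begin{proof}
Let $\gamma\in G$. For $\xi\in V_1$ we have $\wp(\xi)\in\FF_qx^{-1}\subset K$, so $(\gamma-1)\xi\in\ker\wp=\FF_q$ and
$(\gamma-1)^2\xi=0$. Since $\phi^{j-1}$ maps $V_j$ to $V_1$ with kernel $V_{j-1}$, we get $(\gamma-1)^2V_j\subseteq V_{j-1}$ for
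$1\le j\le n$. Hence $\gamma^{p^h}-1=(\gamma-1)^{p^h}$ vanishes on $V_n$ when $p^h\ge2n$, and $G$ is a $p$-group.

Extend the $x$-adic valuation $\nu$ of $K$, with $\nu(x)=1$, to the algebraic closure. A solution of $\wp(\xi_1)=1/x$ lies in $V_1$
and has $\nu(\xi_1)=-1/q$. If $\xi_j\in V_j$ has valuation $-q^{-j}$, then the Newton polygon of $\phi(X)-\xi_j$ has vertices
$(0,-q^{-j})$, $(q,0)$, $(q^2,q-1)$, so some root $\xi_{j+1}\in V_{j+1}$ has valuation $-q^{-j-1}$. Thus $L$ contains an element of
valuation $-q^{-n}$, and $[L:K]\ge q^n$.
\end{proof}

\begin{lemma} \label{lem3}
There is a $\sigma\in G$ of order less than $pn$ such that every field $F$ between $K$ and the fixed field of $\sigma$ has full
constant field $\FF_{q^2}$ and at least $(q-1)[F:K]$ rational places.
\end{lemma}

\begin{proof}
Let $\alpha$ be one of the $q-1$ solutions of $\alpha^{q-1}=-1$, all of which lie in $\FF_{q^2}$, and put $z=x-\alpha$. Then
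\[
\phi(X)\equiv X-X^{q^2}\pmod z.
\]
Modulo $z$, the polynomial $\phi^n$ keeps its degree and has simple roots. By Hensel's lemma it splits over $\overline{\FF}_q[[z]]$,
and its roots there have distinct constant terms. In particular, $L$ embeds into $\overline{\FF}_q((z))$ over $K$. Let $\iota$ be any
such embedding, and let $\Fr$ be the automorphism of $\overline{\FF}_q((z))$ that raises each coefficient to the power $q^2$. It fixes
$K$. If $\xi\in V_n$ and $\iota(\xi)$ has constant term $c$, then $\Fr(\iota(\xi))$ and $\iota(\xi-\phi(\xi))$ are both roots of
$\phi^n$ with constant term $c^{q^2}$, so they are equal. Thus $\sigma=\iota^{-1}\circ\Fr\circ\iota$ is an element of $G$ with
\[
\sigma(\xi)=\xi-\phi(\xi)\qquad\text{for all }\xi\in V_n.
\]
This formula shows that $\sigma$ depends neither on $\alpha$ nor on $\iota$. It also gives $(\sigma-1)^n=0$ on $V_n$, so the order of
$\sigma$ divides the least power of $p$ that is at least $n$.

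If $\sigma$ fixes $F$ pointwise, then every $\iota$ maps $F$ into $\FF_{q^2}((z))$. So the full constant field of $F$ is $\FF_{q^2}$,
and $F$ has $[F:K]$ distinct $K$-embeddings into $\FF_{q^2}((z))$. Each of them defines a rational place at which $x=\alpha$. These
places are distinct, since an embedding is recovered from its place as the local expansion in powers of $z$. Summing over $\alpha$
gives the claim.
\end{proof}

Call $f\in L$ \emph{small} if $f$ is integral over $\FF_{q^2}[x]$ and $f/x^2$ is integral over $\FF_{q^2}[1/x]$. Sums and conjugates
of small elements are small.

\begin{lemma} \label{lem4}
Every field $F$ between $K$ and $L$ is spanned over $K$ by small elements.
\end{lemma}

\begin{proof}
The trace from $L$ to $F$ is $K$-linear and surjective and preserves smallness, so we may assume $F=L$. We find a small element whose
conjugates form a basis.

A nonzero $\xi\in V_n$ is a root of $\phi^n(X)/X$, which has coefficients in $\FF_q[x]$ and constant term $1$. So $1/\xi$ is integral
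over $\FF_q[x]$. The same argument with $x\phi(X/x)=\wp(X-x^{1-q}X^q)$ in place of $\phi$ shows that $1/(x\xi)$ is integral over
$\FF_q[1/x]$. Hence $1/(\xi\eta)$ is small for all nonzero $\xi,\eta\in V_n$.

Let $\Omega\subset V_n\times V_n$ be the set of all solutions $(\xi,\eta)$ of
\[
\phi^{n-1}(\xi)=1,\qquad \wp(\phi^{n-1}(\eta))=1/x.
\]
For such a pair, $1$ and $\phi^{n-1}(\eta)$ form a basis of $V_1$. Therefore $\phi^{n-j}(\xi)$ and $\phi^{n-j}(\eta)$ form a basis of
$V_j$ modulo $V_{j-1}$ for $1\le j\le n$, and $L=K(\xi,\eta)$. So $G$ acts freely on $\Omega$. For $c\ne0$, the reciprocals of the
roots of a polynomial $-c+X+(\text{higher terms})$ have sum $1/c$. Consequently
\[
\sum_{(\xi,\eta)\in\Omega}\frac1{\xi\eta}=1\cdot x\ne0.
\]
Some $G$-orbit must contribute a nonzero sum. This gives a small element $\theta=1/(\xi\eta)$ with $\Tr_{L/K}(\theta)\ne0$.

Suppose that $\sum_{\gamma\in G}c_\gamma\gamma(\theta)=0$ with $c_\gamma\in K$ not all zero. The group $G$ acts on such relations by
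permuting the coefficients transitively, and the translates of $(c_\gamma)$ span a finite nonzero $\FF_p$-vector space of relations.
Since $G$ is a $p$-group, the number of fixed vectors in this space is divisible by $p$, so there is a nonzero fixed vector. Its
coefficients are all equal, which contradicts $\Tr_{L/K}(\theta)\ne0$. Hence the $|G|$ conjugates of $\theta$ form a basis of $L$
over $K$.
\end{proof}

\begin{prop} \label{prop2}
For every $N\in\{1,p,p^2,\ldots\}$ there is a global function field with full constant field $\FF_{q^2}$, genus $g\le N-1$, and at
least $(q-1)N$ rational places.
\end{prop}

\begin{proof}
Choose $n$ with $q^n\ge pnN$. By Lemmas~\ref{lem2} and~\ref{lem3}, the subgroup $\langle\sigma\rangle$ has index at least $N$ in the
$p$-group $G$, so it lies in a subgroup of index exactly $N$. Let $F$ be the fixed field of that subgroup. Lemma~\ref{lem3} gives the
constant field and the rational places.

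By Lemma~\ref{lem4}, $F$ has a $K$-basis $f_1=1,f_2,\ldots,f_N$ of small elements. As valuation rings are integrally closed, the $f_i$
lie in $\cL(2A)$, where $A$ is the pole divisor of $x$ in $F$. For $m\ge2$, the space $\cL(mA)$ thus contains the linearly independent
elements $x^jf_i$ ($0\le j\le m-2$, $1\le i\le N$), $x^{m-1}$, and $x^m$. For large $m$, (F1) and (F2) over $\FF_{q^2}$ give
\[
(m-1)N+2\le\ell(mA)=mN+1-g,
\]
that is, $g\le N-1$.
\end{proof}

\begin{theorem} \label{thm3}
For every power $q$ of a prime $p$ and every $s\ge1$, there is a $(t,s)$-sequence in base $q$ with finite-row generating matrices and
\[
t\le\Big(1+\frac{2p}{q-1}\Big)s\le5s.
\]
Row $d$ of each generating matrix has length at most $t+sd$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop2} with the least $N$ for which $(q-1)N>s$. Either $N=1$ and $g=0$, or $(q-1)N/p\le s$. In both cases
$g\le ps/(q-1)$. Theorems~\ref{thm1} and~\ref{thm2}, applied to $s+1$ rational places, give matrices over $\FF_{q^2}$ that satisfy the
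$(g,(1,\ldots,1))$-rank condition and whose $j$th rows have length at most $g+sj$.

Fix a basis of $\FF_{q^2}$ over $\FF_q$ and replace each entry $c$ by the $2\times2$ matrix of multiplication by $c$. Full row rank
means that the associated linear map is surjective, and this is unaffected by regarding the map as $\FF_q$-linear. So the new matrices
satisfy the $(2g,(2,\ldots,2))$-rank condition, and Proposition~\ref{prop1} gives $t=2g+s$. Their $d$th rows have length at most
$2(g+s\lceil d/2\rceil)\le t+sd$.
\end{proof}

\begin{remark}
That function fields over $\FF_{q^2}$ of large genus can have asymptotically $q-1$ rational places per unit of genus is a theorem of
Ihara~\cite{Ih}; see also Tsfasman, Vl\u{a}du\c{t}, and Zink~\cite{TVZ} and Garcia and Stichtenoth~\cite{GS}. The earlier proofs known
to us, even of a positive ratio, use the geometry of modular or Shimura curves, class field towers, or the Hurwitz genus formula
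together with an analysis of the ramification in a tower (see \cite[Chapter~7]{Sti}). Lemma~\ref{lem4} makes such an analysis
unnecessary. We never need the different, the exact degree of $L/K$, or the irreducibility of any defining equation.
\end{remark}

\begin{remark}
The ingredients of this section have well-known origins. The polynomial $\phi$ defines a Drinfeld module of rank $2$, and
Lemma~\ref{lem3} is a direct version of the classical splitting of supersingular points on Drinfeld modular curves (see
Elkies~\cite{El}). The reciprocals $1/\xi$ are Eisenstein series of weight $1$. The closest precedent for Lemma~\ref{lem4} is the work
of Pink~\cite{Pi}, who uses these reciprocals and freeness over the group ring of a $p$-group to describe Drinfeld cusp forms in
generic characteristic. That an element of nonzero trace generates a normal basis of a Galois $p$-extension in characteristic $p$ is
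also known (see Childs and Orzech~\cite{CO}). Our contribution is to combine these ideas into a direct proof of
Proposition~\ref{prop2}. Base reduction for digital sequences, and bounds on $t$ of the size in Theorem~\ref{thm3} without the
finite-row property, go back to Niederreiter and Xing~\cite{NX96,XN}.
\end{remark}

\end{document}
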